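\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\pl}{\preccurlyeq}

\begin{document}

\title[Approximation of local times below the exponent $1/4$]{Strong approximation of random walk local times below the exponent $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how closely the local times of a random walk can follow those of a Brownian motion, uniformly in space and with both processes read at the same time. Since the work of R\'ev\'esz \cite{Rev}, the known couplings have had an error $t^{1/4+o(1)}$, and for the simple walk in discrete time this exponent cannot be improved. We show that in continuous time it can: there is a coupling with almost sure error $t^{1/8}$, up to logarithms. We also determine the best error at a given time $t$: it is of order one, up to a power of $\log t$. Both results hold for every diffusion in natural scale with a periodic speed measure.
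\end{abstract}
\maketitle

\section{Introduction}

Let $(X(t),\,t\ge0)$ be the continuous-time simple random walk on $\Z$, started at $0$ and jumping at rate $1$. Its \emph{local time} $\ell(t,x)$ is the time spent at $x$ before $t$. For a Brownian motion $B$, we write $L_B(t,x)$ for the continuous density of the occupation measure.

The walk is a time change of Brownian motion (see \cite{Sto}). Let $m$ be the counting measure of $\Z$, and put
\begin{equation}\label{defA}
A(t):=\int_\R L_B(t,x)\,m(\mathrm{d}x).
\end{equation}
If $A^{-1}$ is the right-continuous inverse of $A$, we may take
\begin{equation}\label{defX}
X(t)=B(A^{-1}(t)),\qquad \ell(t,x)=L_B(A^{-1}(t),x).
\end{equation}
We allow $m$ to be any $1$-periodic measure with $m([0,1))=1$. Then \eqref{defX} defines the diffusion in natural scale with speed measure $m$, and $\ell(t,\cdot)$ is its occupation density with respect to $m$. Suprema involving $\ell(t,x)$ are taken over the support of $m$.

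Koml\'os, Major and Tusn\'ady \cite{KMT} proved that the path of a random walk can be approximated by a Brownian motion $W$ with a logarithmic error. For local times the known errors are much larger. R\'ev\'esz \cite{Rev} showed that the local time $\ell^{d}$ of the discrete-time simple walk can be constructed in such a way that, almost surely, for every $\delta>0$,
$$
\sup_{x\in\Z}|\ell^{d}(n,x)-L_W(n,x)|=o(n^{1/4+\delta}).
$$
More general walks and sharper logarithmic factors were treated by Cs\'aki and R\'ev\'esz \cite{CR}, Borodin \cite{Bor}, and Bass and Khoshnevisan \cite{BK}. Khoshnevisan \cite{Kho} considered walks in continuous time. Cs\"org\H{o} and Horv\'ath \cite{CH} found the exact rate of the Skorokhod embedding, which is $n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}$. The embedding \eqref{defX}, with $W=B$, also stops at the exponent $1/4$. Indeed, for the walk the two clocks differ by about $\sqrt t$, and in that much time a Brownian motion accumulates a local time of order $t^{1/4}$.

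Can another coupling do better? In discrete time it cannot. By a theorem of Dobrushin, $n^{-1/4}(\ell^d(n,1)-\ell^d(n,0))$ has a non-degenerate limit law, and the corresponding limit for $L_W$ is $\sqrt2$ times larger (see \cite{CCFR}). In continuous time the two limit laws coincide, so this obstruction disappears. Yet, to our knowledge, no coupling with an exponent smaller than $1/4$ was known. Our first result halves the exponent.

\begin{theorem}\label{thas}
There is a universal constant $C$ with the following property. The process $X$ and a Brownian motion $W$ can be defined on one probability space so that, almost surely, as $t\to\infty$,
$$
|X(t)-W(t)|+\sup_x|\ell(t,x)-L_W(t,x)|=O\big(t^{1/8}(\log t)^{C}\big).
$$
\end{theorem}

When the time is given in advance, the power of $t$ can be removed altogether.

\begin{theorem}\label{thfix}
There is a universal constant $C$ such that, for every large $T$, there is a coupling of $X$ and a Brownian motion $W$ with
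$$
E\Big[|X(T)-W(T)|+\sup_x|\ell(T,x)-L_W(T,x)|\Big]\le(\log T)^C .
$$
\end{theorem}

After division by $\sqrt T$, the two profiles are therefore at Kantorovich distance $T^{-1/2}(\log T)^C$ at most, for the uniform norm. For the walk, Theorem \ref{thfix} is optimal up to the logarithms. To see this, note that in any coupling
$$
\sum_{x\in\Z}\big(L_W(T,x)-\ell(T,x)\big)=\sum_{x\in\Z}L_W(T,x)-T .
$$
By \eqref{tanaka} below, the right side divided by $\sqrt T$ has a non-degenerate Gaussian limit. The number of non-zero terms on the left is of order $\sqrt T$, so the largest term cannot tend to $0$ in probability. On the other hand, we do not prove that the exponent $1/8$ in Theorem \ref{thas} is optimal. Its best value remains open.

The proofs rest on the following picture. In \eqref{defX} the local times agree exactly, and only the clock is wrong. Cut $B$ into steps, each of which ends when $B$ has moved by $h$. A step lasts about $h^2$, and during it the clocks drift apart by about $h$. We make up for this lag in the next step, by adding a bump of height about $1$ and width about $h$ to its local time profile. By the Ray--Knight theorem, this amounts to shifting one Gaussian variable by about $1/h$. A theorem of Warren and Yor \cite{WY} then gives a change of space and time that realizes the new profile.

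The correction has three costs up to time $t$. The lag left inside a step gives an error $\sqrt h$. The bumps added at a given level have random signs, and give an error $(\sqrt t/h)^{1/2}$. Finally, the corrected path has relative entropy about $t/h^4$ with respect to Brownian motion. When $h$ is slightly larger than $t^{1/4}$, the entropy is small and both errors are about $t^{1/8}$.

Section \ref{sectools} collects the classical results that we need. In Section \ref{secstep} we deform a single step. In Section \ref{secrandom} we deform many successive steps and compare the local times at corresponding random times. The two theorems are proved in Section \ref{secproof}.

\section{Two classical theorems and some preliminary estimates}\label{sectools}

Let $\rho$ be a reflecting Brownian motion on $[0,\infty)$, started at $0$ and stopped when it first hits $h>0$. Its \emph{profile} is its total occupation density $(f(x),\,0\le x\le h)$. The law of $f$ is given by the following theorem (see \cite[Chapter XI]{RY}).

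\begin{theorem}[Ray--Knight]\label{RK}
The profile has the law of $(|Z(x)|^2,\,0\le x\le h)$, where $(Z(h-x),\,0\le x\le h)$ is a planar Brownian motion started at $0$.
\end{theorem}

In particular, almost surely, $f$ is positive on $[0,h)$ and
$$
S_f(x):=\int_0^x\frac{\mathrm{d}y}{f(y)}
$$
maps $[0,h)$ onto $[0,\infty)$. The \emph{burglar} of $\rho$ is the process $\widehat\rho$ defined by
$$
\widehat\rho\Big(\int_0^t\frac{\mathrm{d}s}{f(\rho(s))^2}\Big)=S_f(\rho(t)).
$$
This relation can be inverted, so $\rho$ is a measurable function of $(f,\widehat\rho)$.

\begin{theorem}[Warren and Yor \cite{WY}]\label{WY}
The burglar $\widehat\rho$ is independent of the profile $f$.
\end{theorem}

We shall change the profile and keep the burglar. Let $\wt f$ be continuous, positive on $[0,h)$, and equal to $f$ near $h$. Put
\begin{equation}\label{defg}
g:=S_{\wt f}^{-1}\circ S_f,\qquad \theta(t):=\int_0^tg'(\rho(s))^2\ud s,\qquad \wt\rho(\theta(t)):=g(\rho(t)).
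\end{equation}
Then $g$ is an increasing $C^1$ diffeomorphism of $[0,h)$, which we extend by $g(h)=h$. Differentiation and the occupation formula give
\begin{equation}\label{change}
g'(x)=\frac{\wt f(g(x))}{f(x)},\qquad L_{\wt\rho}(\theta(t),g(x))=g'(x)L_\rho(t,x).
\end{equation}
Hence $\wt\rho$ has profile $\wt f$. Substituting in the definition shows that its burglar is $\widehat\rho$.

Throughout the paper, $C$ and $c$ are positive universal constants that may change from line to line. We use two parameters: a large real number $\Lambda$, and a power of two $h$ such that
\begin{equation}\label{range}
\Lambda^{20}\le h\le e^{\Lambda}.
\end{equation}
We write $U\pl V$ when $|U|\le\Lambda^CV$. An event is \emph{overwhelming} if, for every $p$, its complement has probability $O(e^{-p\Lambda})$, uniformly in the other parameters. An intersection of $e^{C\Lambda}$ such events is again overwhelming. Finally,
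$$
\sigma:=\inf\{t\ge0\ ;\ |B(t)|=h\}.
$$

\begin{lemma}\label{tech}
For all $r,t>0$, the following hold.
\begin{enumerate}[(i)]
\item $P\big(\sup_{s\le t}|B(s)|+\sup_xL_B(t,x)\ge r\sqrt t\big)\le Ce^{-cr^2}$.
\item $P\big(\sup_{s\le t}|A(s)-s|\ge2+2r\sqrt t\big)\le2e^{-r^2/2}$.
\item $P(\sigma\ge r^2h^2)\le Ce^{-cr^2}$, and $E[A(\sigma)-\sigma\mid B(\sigma)]=0$.
\item With overwhelming probability, for all $s\le\Lambda^2h^2$ and $x,y\in[-h,h]$,
$$
|L_B(s,x)-L_B(s,y)|\le\Lambda^3\sqrt{h(1\vee|x-y|)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) and the first part of (iii) are classical; see \cite{Kes} for the local time.

Let $\Phi$ be the $1$-periodic function with $\Phi(0)=0$ whose second derivative is $m$ minus Lebesgue measure. We have $|\Phi'|\le1$ and $|\Phi|\le1$. The It\^o--Tanaka formula reads
\begin{equation}\label{tanaka}
A(t)-t=2\Phi(B(t))-2\int_0^t\Phi'(B(s))\ud B(s).
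\end{equation}
Item (ii) follows from the exponential martingale inequality.

Since $\Phi(\pm h)=0$, the variable $A(\sigma)-\sigma$ is centered. Moreover $EL_B(\sigma,x)=h-|x|$ on $[-h,h]$, so
\begin{align*}
E\big[(A(\sigma)-\sigma)B(\sigma)\big]&=-2\int_{-h}^h(h-|x|)\Phi'(x)\ud x\\
&=-2\Big(\int_0^h\Phi-\int_{-h}^0\Phi\Big)=0 .
\end{align*}
As $B(\sigma)$ takes only two values, this proves (iii).

For (iv), let $x<y$. By Tanaka's formula,
$$
|L_B(s,x)-L_B(s,y)|\le2(y-x)+2\Big|\int_0^s\mathbf 1_{\{x<B\le y\}}\ud B\Big|.
$$
By (i), with overwhelming probability the bracket of the stochastic integral at time $\Lambda^2h^2$ is at most $\Lambda^2h(y-x)$. So with overwhelming probability the integral stays below $\Lambda^2\sqrt{h(y-x)}$ in absolute value. We apply this to all pairs of points of a grid of mesh $e^{-20\Lambda}$.

To pass to arbitrary points, recall that the $1/4$-H\"older constant of $L_B(s,\cdot)$ on $[-1,1]$, maximized over $s\le1$, has moments of all orders (see \cite[Chapter VI]{RY}). It is thus at most $e^\Lambda$ with overwhelming probability. By scaling, moving to the nearest grid point then changes $L_B(s,\cdot)$ by at most $1$, for all $s\le\Lambda^2h^2$.
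\end{proof}

\section{Estimates on one step}\label{secstep}

A \emph{step of size $h$} is a path with the law of $(B(t),\,t\le\sigma)$. We first isolate one Gaussian coordinate of a step.

Erasing the negative excursions of $B$ gives a reflecting Brownian motion $\rho^+$. The same operation on $-B$ gives $\rho^-$. By excursion theory, $\rho^+$ and $\rho^-$ are independent, and $B$ is recovered by ordering their excursions according to the local time at $0$. Stop $\rho^+$ and $\rho^-$ when they hit $h$. By Theorems \ref{RK} and \ref{WY}, we can build them from four independent objects: two burglars $\widehat\rho^{\,\pm}$ and two planar processes $Z^\pm$. The exit side $\eps:=B(\sigma)/h$ is $+1$ if $|Z^+(0)|<|Z^-(0)|$, and $-1$ otherwise.

Put
$$
K:=\lceil\Lambda^6\rceil,\qquad w:=h/K,\qquad x_j:=jw\quad(0\le j\le K).
$$
Let $Z$ be either of $Z^\pm$. Let $J$ be the index that maximizes $|Z(x_j)|$, and set
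$$
I:=[x_J,x_{J+1}],\qquad e:=Z(x_J)/|Z(x_J)|.
$$
Let $\psi$ be the symmetric tent function with support $I$ and height $\sqrt w/2$. Given its values on the grid, $Z$ is a Brownian bridge on $I$. L\'evy's midpoint construction therefore gives
$$
Z=Z^\circ+\xi\psi e,
$$
where $\xi$ is standard normal and independent of $Z^\circ$. The process $Z^\circ$ agrees with $Z$ on the grid, so it determines $I$, $e$ and $Z(0)$.

We make this decomposition for both signs. From now on, $Z$, $Z^\circ$, $\xi$, $I$, $e$ and $\psi$ refer to the sign $\eps$. Let $\omega$ denote all the other data: the two burglars, the two processes $Z^\circ$, and the Gaussian coordinate of the side $-\eps$. Since $\eps$ is determined by the two processes $Z^\circ$, it is a function of $\omega$, and \emph{$\xi$ is standard normal and independent of $\omega$}. We write the step as $\Gamma(\omega,\xi)$. Its total local time at the level $\eps x$ is $f(x)=|Z(x)|^2$, for $0\le x\le h$.

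Now let $|u|\le1$ and consider the deformed step $\wt B:=\Gamma(\omega,\xi+u)$, with duration $\wt\sigma$. On the side $\eps$, its profile $\wt f=|Z+u\psi e|^2$ satisfies
\begin{equation}\label{bump}
\wt f-f=2u\psi\langle Z,e\rangle+u^2\psi^2 .
\end{equation}
Since $\psi(0)=0$, the map $g$ of \eqref{defg} has $g'(0)=1$. By \eqref{change}, the local time at $0$ is preserved, and so is the order of the excursions. Thus $\wt B$ has the same exit side as $B$, and the same excursions on the side $-\eps$. When $\eps=1$, formulas \eqref{defg} and the second formula of \eqref{change} hold for $B$ and $\wt B$, once $g$ is extended by the identity to the negative half-line. The case $\eps=-1$ is symmetric. Integrating \eqref{bump}, we get
\begin{equation}\label{duration}
\wt\sigma-\sigma=bu+au(2\xi+u),
\end{equation}
where
$$
a:=\int\psi^2=\frac{w^2}{12},\qquad b=b(\omega):=2\int\psi\langle Z^\circ,e\rangle .
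$$

To make up for a lag $\lambda$, we use the shift
\begin{equation}\label{defu}
u(\lambda,\omega):=
\begin{cases}
\lambda/b&\text{if }|\lambda|\le\Lambda^4h\text{ and }b\ge\Lambda^{-11}h^2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
It does not depend on $\xi$, and it always satisfies
\begin{equation}\label{sizeu}
|u(\lambda,\omega)|\le\Lambda^{15}/h .
\end{equation}

We shall work on the event $\G$ that the undeformed step has the following properties:
\begin{enumerate}
\item[(G1)] $|Z(x_J)|\ge\sqrt h/\Lambda$ and $|\xi|\le\Lambda$;
\item[(G2)] $|Z(x)-Z(y)|\le\Lambda\sqrt{1\vee|x-y|}$ on $[0,h]$, and $\int_0^h|Z|^{-1}\le4\Lambda\sqrt h$;
\item[(G3)] $\sigma\le\Lambda^2h^2$ and $\sup_{t\le\sigma}|A(t)-t|\le\Lambda^3h$;
\item[(G4)] the inequality of Lemma \ref{tech}(iv) holds for all $s\le\sigma$.
\end{enumerate}

\begin{lemma}\label{good}
The event $\G$ is overwhelming.
\end{lemma}

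\begin{proof}
It is enough to check (G1) and (G2) for each fixed sign. Keep one grid point out of $\lceil\Lambda^4\rceil$. This gives at least $c\Lambda^2$ independent increments of $Z$, each of which has modulus larger than $2\sqrt h/\Lambda$ with probability at least $c$. One such increment is enough for the first part of (G1). The second part, and the first part of (G2), are Gaussian estimates.

The equation of the Bessel process of dimension $2$ gives $\int_0^h|Z|^{-1}=2|Z(0)|-2\beta$, where $\beta$ is centered Gaussian with variance $h$. This yields the rest of (G2). Properties (G3) and (G4) follow from Lemma \ref{tech}.
\end{proof}

The first proposition describes the effect of the deformation at the end of the step.

\begin{proposition}\label{endstep}
Let $|\lambda|\le\Lambda^4h$ and $u=u(\lambda,\omega)$. On $\G$, we have $u=\lambda/b$ and $|\wt f-f|\le\Lambda^{16}$. Moreover, the new lag $\lambda':=\lambda+A(\sigma)-\wt\sigma$ satisfies
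\begin{equation}\label{newlag}
\lambda'=A(\sigma)-\sigma-2a\xi u-au^2,\qquad|\lambda'|\le2\Lambda^3h .
\end{equation}
\end{proposition}

\begin{proof}
We have $w\ge1$ and $\Lambda\sqrt w\le\sqrt h/\Lambda^2$. By (G1) and (G2), on $I$,
\begin{equation}\label{low}
\min\big(\langle Z,e\rangle,\ \langle Z^\circ,e\rangle,\ \langle Z+u\psi e,e\rangle\big)\ge\frac{\sqrt h}{2\Lambda}.
\end{equation}
Since $\int\psi=w^{3/2}/4$, it follows that
$$
b\ge\frac{w^{3/2}\sqrt h}{4\Lambda}\ge\frac{h^2}{\Lambda^{11}},\qquad \frac ab\le\frac1{3\Lambda^2}.
$$
So $u=\lambda/b$, and \eqref{duration} gives the identity in \eqref{newlag}. The inequality follows from (G3) and from $|au(2\xi+u)|\le|\lambda|/\Lambda$.

Finally, (G2) and $Z(h)=0$ give $|Z|\le\Lambda\sqrt h$. The bound on $\wt f-f$ then follows from \eqref{bump} and \eqref{sizeu}.
\end{proof}

The second proposition compares the two paths inside the step. Its last bound needs some care: $g'-1$ is typically of order $h^{-1/2}$, so taking absolute values in \eqref{defg} would only give $h^{3/2}$.

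\begin{proposition}\label{instep}
Let $|u|\le\Lambda^{15}/h$. On $\G$, for all $t\le\sigma$ and $x\in\R$,
$$
\wt B(\theta(t))-B(t)\pl1,\qquad L_{\wt B}(\theta(t),x)-L_B(t,x)\pl\sqrt h,\qquad\theta(t)-t\pl h .
$$
\end{proposition}

\begin{proof}
We may assume $\eps=1$. Put $\Psi(x):=g(x)-x$ and $\gamma:=S_f-S_{\wt f}$. We have $f,\wt f\pl h$ and $\wt f-f\pl1$, and $\wt f=f$ outside $I$. Hence \eqref{low} gives $\gamma'\pl h^{-2}$ and $\gamma\pl h^{-1}$. By the definition of $g$,
$$
\int_x^{g(x)}\frac{\mathrm{d}y}{\wt f(y)}=\gamma(x).
$$
So $\Psi(x)=\gamma(x)\wt f(x^*)$ for some $x^*$ between $x$ and $g(x)$. This shows that $\Psi\pl1$, which is the first bound.

By (G2), for every $y$ between $x$ and $g(x)$,
\begin{equation}\label{root}
\wt f(y)^{1/2}-f(x)^{1/2}\pl1,\qquad\text{and hence}\qquad\wt f(y)-f(x)\pl\sqrt h .
\end{equation}
Since $L_B(t,x)\le f(x)$, formula \eqref{change} gives, for $0\le x<h$,
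$$
|L_{\wt B}(\theta(t),g(x))-L_B(t,x)|\le|\wt f(g(x))-f(x)|\pl\sqrt h .
$$
By (G4), we also have $L_B(t,g(x))-L_B(t,x)\pl\sqrt h$. At the other levels the two local times are equal, and the second bound follows.

For the third bound we need three estimates on $\Psi$. First, \eqref{root} gives $\Psi-\gamma f\pl h^{-1/2}$. Using (G2) and the bounds on $\gamma$ and $\gamma'$, we obtain
\begin{equation}\label{psi1}
\Psi(x)-\Psi(y)\pl\sqrt{|x-y|/h}\qquad\text{when }|x-y|\ge1 .
\end{equation}
Next, put $\Delta:=(\wt f\circ g)^{1/2}-f^{1/2}$, so that $\Delta\pl1$. By \eqref{change},
$$
\Psi'=\frac{\Delta\,(\sqrt{g'}+1)}{\sqrt f}=\Delta\Big(\frac{g'}{(\wt f\circ g)^{1/2}}+\frac1{f^{1/2}}\Big).
$$
The first expression and $\int_0^hg'=h$ give
\begin{equation}\label{psi2}
\int_0^hf\,\Psi'^2\le2\int_0^h\Delta^2(g'+1)\pl h .
\end{equation}
The second expression, with (G2) and \eqref{low}, gives
\begin{equation}\label{psi3}
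\int_0^h|\Psi'|\pl\int_0^h\wt f^{-1/2}+\int_0^hf^{-1/2}\pl\sqrt h .
\end{equation}

Now the occupation formula yields
$$
\theta(t)-t=2\int_0^hL_B(t,x)\Psi'(x)\ud x+\int_0^hL_B(t,x)\Psi'(x)^2\ud x .
$$
The last integral is $\pl h$ by \eqref{psi2}. We treat the other one by dyadic summation, as for a Young integral. For $0\le k\le\log_2h$, let $L_k(x):=L_B(t,2^k\lfloor2^{-k}x\rfloor)$. By (G4) and \eqref{psi3},
$$
\int_0^h(L_B(t,\cdot)-L_0)\Psi'\pl h .
$$
For $k\ge1$, the function $L_{k-1}-L_k$ is constant on each of the $h2^{1-k}$ dyadic intervals of length $2^{k-1}$. By (G4) and \eqref{psi1},
$$
\int_0^h(L_{k-1}-L_k)\Psi'\pl h2^{-k}\cdot\sqrt{h2^k}\cdot\sqrt{2^k/h}=h .
$$
There are at most $2\Lambda$ values of $k$. For the largest one, $L_k$ is constant on $[0,h)$, and it contributes nothing because $\Psi(0)=\Psi(h)=0$. This completes the proof.
\end{proof}

\section{Comparison of the local times at random times}\label{secrandom}

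In this section $h$ is a large power of two, and
$$
\Lambda:=\log h,\qquad N:=\lfloor h^2\Lambda^{-34}\rfloor .
$$
Let $(\omega_k,\xi_k)$, $1\le k\le N$, be independent copies of $(\omega,\xi)$. An index $k$ marks the quantities attached to the $k$-th pair. Concatenating the steps $\Gamma(\omega_k,\xi_k)$ gives a Brownian motion $B$ run for $N$ steps. Its $k$-th step ends at time $t_k$ and at position $p_k:=h(\eps_1+\dots+\eps_k)$. These positions are integers, so by periodicity $A(t_k)-A(t_{k-1})$ depends only on the $k$-th step. We put
$$
M_k:=A(t_k)-A(t_{k-1})-\sigma_k .
$$

Starting from $\lambda_0:=0$ and $\wt t_0:=0$, define recursively
$$
u_k:=u(\lambda_{k-1},\omega_k),\qquad\wt t_k:=\wt t_{k-1}+\wt\sigma_k,\qquad\lambda_k:=A(t_k)-\wt t_k,
$$
where $\wt\sigma_k$ is the duration of $\Gamma(\omega_k,\xi_k+u_k)$. Let $\wt B$ be the concatenation of these deformed steps. The time changes of the individual steps fit together into an increasing homeomorphism $\theta:[0,t_N]\to[0,\wt t_N]$.

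\begin{proposition}\label{many}
With overwhelming probability, for all $t\le t_N$ and $x\in\R$,
\begin{equation}\label{aligned}
\begin{gathered}
\theta(t)-A(t)\pl h,\qquad\wt B(\theta(t))-B(t)\pl1,\\
L_{\wt B}(\theta(t),x)-L_B(t,x)\pl\sqrt h .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We work on the overwhelming event $\bigcap_{k\le N}\G_k$. By Proposition \ref{endstep} and induction, $|\lambda_k|\le2\Lambda^3h$ and $u_k=\lambda_{k-1}/b_k$ for all $k$. The first two bounds then follow from Proposition \ref{instep} and (G3).

Proposition \ref{instep} also controls the contribution of the current step to the third bound. The contribution of a completed step is, by \eqref{bump},
$$
\delta_k(x):=2u_k\psi_k(y)\langle Z_k(y),e_k\rangle+u_k^2\psi_k(y)^2,\qquad y:=\eps_k(x-p_{k-1}),
$$
which is understood to be $0$ unless $y\in I_k$. It remains to prove that
\begin{equation}\label{goal}
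\max_{n\le N}\ \sup_x\Big|\sum_{k\le n}\delta_k(x)\Big|\pl\sqrt h .
\end{equation}

The sequence $(p_k/h)$ is a simple random walk. After each visit to a site, it avoids that site during the next $N$ steps with probability at least $c/\sqrt N$. So with overwhelming probability no site is visited more than $\Lambda^2\sqrt N$ times. Then, for every $x$, the set
$$
V(x):=\{k\le N\ ;\ |x-p_{k-1}|\le h+1\}
$$
has cardinality $\pl h$. By (G2) and \eqref{sizeu}, $\delta_k(x)-\delta_k(x')\pl h^{-1/2}$ when $|x-x'|\le1$. It is therefore enough to prove \eqref{goal} for integers $x$. At most $e^{C\Lambda}$ integers can be reached, so we may fix $x$.

Define
$$
D_k:=M_k-2a\xi_ku_k,\qquad F_k:=\frac2{b_k}\,\psi_k(y)\langle Z_k(y),e_k\rangle\,\mathbf 1_{\{b_k\ge\Lambda^{-11}h^2\}},
$$
and $D_0:=0$. On our event, $D_k\pl h$ and $F_k\pl1/h$, and \eqref{newlag} gives $\lambda_k-D_k\pl1$. Hence
$$
\delta_k(x)-Y_k\pl1/h,\qquad\text{where }Y_k:=D_{k-1}F_k\pl1 .
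$$
Both $\delta_k(x)$ and $Y_k$ vanish for $k\notin V(x)$. We can thus replace $\delta_k(x)$ by $Y_k$ in \eqref{goal}.

Let $\F_k$ be generated by all the signs $\eps_1,\dots,\eps_N$ and by the first $k$ pairs $(\omega_i,\xi_i)$. Given the signs, the pairs are independent. Lemma \ref{tech}(iii) gives $E[M_k\mid\F_{k-1}]=0$. The variable $\xi_k$ is independent of $\F_{k-1}$ and $\omega_k$, which determine $u_k$. So $E[D_k\mid\F_{k-1}]=0$. Since $E[F_k\mid\F_{k-1}]$ is $\F_0$-measurable, we conclude that
$$
E[Y_k\mid\F_{k-2}]=0\qquad(k\ge2).
$$
The sums of the $Y_k$ over even $k$ and over odd $k$ are therefore two martingales.

Choose $C_1$ such that $|Y_k|\le\Lambda^{C_1}$ with overwhelming probability, and let $Y_k':=Y_k\mathbf 1_{\{|Y_k|\le\Lambda^{C_1}\}}$. By \eqref{tanaka} and \eqref{sizeu}, $EY_k^2\le e^{C\Lambda}$. The Cauchy--Schwarz inequality gives, for every $p$,
$$
E\big|E[Y_k'\mid\F_{k-2}]\big|\le E|Y_k-Y_k'|=O(e^{-p\Lambda}).
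$$
So with overwhelming probability $Y_k'=Y_k$ for all $k$, and the absolute values of these conditional means sum to at most $1$.

Now condition on $\F_0$, which determines $V(x)$. Apply the maximal Azuma--Hoeffding inequality to the even and odd sums of $Y_k'-E[Y_k'\mid\F_{k-2}]$. It bounds their partial sums by $\Lambda^{C_1+1}|V(x)|^{1/2}$, except with probability $Ce^{-c\Lambda^2}$. This proves \eqref{goal}.
\end{proof}

The path $\wt B$ is not exactly Brownian. The next lemma removes this defect by the usual entropy bound for an adapted Gaussian shift.

\begin{lemma}\label{entropy}
On an extension of the probability space there is a Brownian motion $W$, run for $N$ steps of size $h$, which always ends at $p_N$ and satisfies $P(W\ne\wt B)\le\Lambda^{-2}$.
\end{lemma}

\begin{proof}
Put $\wt\xi_k:=\xi_k+u_k$. The variables $\xi_i$ can be recovered one after the other from the pairs $(\omega_i,\wt\xi_i)$. So $u_k$ is a function of $\omega_k$ and $(\omega_i,\wt\xi_i)_{i<k}$. Given these, $\wt\xi_k$ is normal with mean $u_k$ and variance $1$. By the chain rule and \eqref{sizeu}, the relative entropy of the law of $(\omega_k,\wt\xi_k)_{k\le N}$ with respect to that of $(\omega_k,\xi_k)_{k\le N}$ is
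$$
\frac12\sum_{k\le N}Eu_k^2\le\frac{N\Lambda^{30}}{2h^2}\le\frac1{2\Lambda^4}.
$$
By Pinsker's inequality, the total variation distance is at most $\Lambda^{-2}$.

The two laws have the same marginal on $(\omega_k)_{k\le N}$. Coupling them maximally given this sequence, we obtain variables $\xi_k'$ such that $(\omega_k,\xi_k')_{k\le N}$ has the law of $(\omega_k,\xi_k)_{k\le N}$, and $\xi'=\wt\xi$ except with probability $\Lambda^{-2}$. Let $W$ be the concatenation of the steps $\Gamma(\omega_k,\xi_k')$. It ends at $p_N$ because the exit sides depend only on the $\omega_k$.
\end{proof}

\section{Proof of Theorems \ref{thas} and \ref{thfix}}\label{secproof}

\subsection{Proof of Theorem \ref{thas}}

Fix a large $j_0$. For each $j\ge j_0$, carry out independently the construction of Section \ref{secrandom} with $h_j:=2^j$, and write $N_j$ for the number of steps. We call this the $j$-th \emph{stage}. Concatenate the paths $B$ of the successive stages, and likewise the paths $W$. By the strong Markov property we get two Brownian motions, still denoted by $B$ and $W$. They start each stage from the same integer. Define $X$ and $\ell$ from $B$ by \eqref{defX}.

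Call a stage \emph{successful} if \eqref{aligned} holds and $W=\wt B$. By Proposition \ref{many} and Lemma \ref{entropy}, the $j$-th stage is unsuccessful with probability $O(j^{-2})$. So almost surely all but finitely many stages are successful. We use the time change of Section \ref{secrandom} in the successful stages and an affine one in the others. This defines an increasing homeomorphism $\theta$ of $[0,\infty)$.

The discrepancies between the clocks, and between the local times, add up over the stages. The unsuccessful stages contribute a finite amount. Hence, almost surely, for large $j$ and for $t$ in the $j$-th stage of $B$,
\begin{gather*}
|\theta(t)-A(t)|\le j^Ch_j,\\
|W(\theta(t))-B(t)|+\sup_x|L_W(\theta(t),x)-L_B(t,x)|\le j^C\sqrt{h_j}.
\end{gather*}
The duration of the $j$-th stage of $B$ has mean $N_jh_j^2$ and variance at most $CN_jh_j^4$. By Chebyshev's inequality and the Borel--Cantelli lemma, it is eventually larger than $j^{-35}h_j^4$. Applying this to stage $j-1$, we see that $j\le\log t$ and $h_j\le t^{1/4}(\log t)^C$ in the two bounds above.

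Now let $s$ be large and take $t:=A^{-1}(s)$. Then $A(t)=s$, because $A$ is continuous. By Lemma \ref{tech}(ii) and the Borel--Cantelli lemma, $t/s\to1$ almost surely. So \eqref{defX} gives, almost surely for large $s$,
\begin{gather}
|\theta(t)-s|\le r(s):=s^{1/4}(\log s)^C,\label{lagfinal}\\
|W(\theta(t))-X(s)|+\sup_x|L_W(\theta(t),x)-\ell(s,x)|\le s^{1/8}(\log s)^C.\label{errfinal}
\end{gather}

It remains to replace $\theta(t)$ by $s$. Use Lemma \ref{tech}(i), the Markov property at integer times and the Borel--Cantelli lemma. Almost surely, for all large $n$, both $W$ and each of its local times vary by at most $2\sqrt{r(n)}\log n$ on $[n,n+4r(n)]$. By \eqref{lagfinal}, the times $s$ and $\theta(t)$ lie in one such interval, with $n\sim s$. Together with \eqref{errfinal}, this proves the theorem.\qed

\subsection{Proof of Theorem \ref{thfix}}

Here the lag has to be small only at time $T$. We therefore use a small number of steps, whose sizes decrease as $T$ approaches. Put
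$$
\Lambda:=\log T,\qquad N:=\lceil\Lambda^6\rceil,\qquad s_0:=T,\qquad\lambda_0:=0 .
$$
The number $s_k$ will be the time left to $X$ after $k$ steps.

At the $k$-th step, let $h_k$ be the largest power of two not exceeding $\sqrt{s_{k-1}}/\Lambda^2$. Draw a new pair $(\omega_k,\xi_k)$ with parameters $(h_k,\Lambda)$, and put $u_k:=u(\lambda_{k-1},\omega_k)$. Given the past and $\omega_k$, couple $\xi_k+u_k$ maximally with a standard normal variable $\xi_k'$. We say that there is a \emph{mismatch} if $\xi_k'\ne\xi_k+u_k$. By \eqref{sizeu},
\begin{equation}\label{mismatch}
P(\text{mismatch at step }k\mid\text{past})\le\Lambda^{15}/h_k .
\end{equation}
Append $\Gamma(\omega_k,\xi_k)$ to $B$, and $\Gamma(\omega_k,\xi_k')$ to $W$. These steps end at the same integer, at times $t_k$ and $t_k'$ respectively. Set
$$
s_k:=T-A(t_k),\qquad\lambda_k:=A(t_k)-t_k' .
$$

We stop at the first index $\kappa$ at which one of the following occurs: there is a mismatch, $\G_\kappa$ fails, $s_\kappa<\Lambda^{50}$, or $\kappa=N$. Condition \eqref{range} then holds at every step performed. After step $\kappa$, we continue both paths with an independent Brownian motion.

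Given the past, each appended piece is a step of size $h_k$. Backward induction on $k$ and the strong Markov property show that, from the start of any step onwards, each of $B$ and $W$ is a Brownian motion independent of the past. In particular $B$ and $W$ are Brownian motions. Define $X$ by \eqref{defX}, and let $R$ be the quantity whose expectation is bounded in the theorem.

Let $q:=P(\sigma\ge h^2)$, which is positive and does not depend on $h$. Consider the event $\mathcal E$ on which the following hold:
\begin{enumerate}[(a)]
\item $\G_k$ occurs for every $k\le\kappa$;
\item if $\kappa=N$, then $\sigma_k\ge h_k^2$ for at least $qN/2$ indices $k$;
\item for every $k\le\kappa$, we have $A(t_{k-1}+2s_{k-1})>T$;
\item for every $k\le\kappa$, during the $2s_{k-1}$ units of time after the start of their $k$-th step, $B$, $W$ and all their local times vary by at most $\Lambda\sqrt{2s_{k-1}}$.
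\end{enumerate}
By Lemma \ref{good}, a binomial estimate, and items (i) and (ii) of Lemma \ref{tech}, the event $\mathcal E$ is overwhelming. The same two items give $ER^2\le T^C$. Hence $E[R\mathbf 1_{\mathcal E^c}]\le1$ for large $T$.

From now on we work on $\mathcal E$. By (G3), we have $s_k\ge s_{k-1}/2$ for $k\le\kappa$, and so $h_{k+1}\ge h_k/2$. Proposition \ref{endstep} then gives, by induction on $k<\kappa$,
$$
|\lambda_k|\le2\Lambda^3h_k\le\Lambda^4h_{k+1}.
$$
It also shows that each of the first $\kappa-1$ steps changes the difference of the local times by at most $\Lambda^{16}$.

At the start of step $\kappa$ the two paths are at the same position. The time left to $X$ is $s_{\kappa-1}$, and the time left to $W$ is $s_{\kappa-1}+\lambda_{\kappa-1}\in[0,2s_{\kappa-1}]$. Since $s_{\kappa-1}\le4\Lambda^4h_\kappa^2$, properties (c) and (d) give
\begin{equation}\label{R}
R\le N\Lambda^{16}+C\Lambda^3h_\kappa .
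\end{equation}

Suppose that there is no mismatch at step $\kappa$. We claim that $s_\kappa<\Lambda^{50}$. By (a), this is clear unless $\kappa=N$. In that case, each index counted in (b) satisfies
$$
s_{k-1}-s_k\ge h_k^2/2\ge s_{k-1}/(8\Lambda^4).
$$
Therefore $s_N\le T\exp(-q\Lambda^2/16)$, and the claim follows. Thus, without a mismatch, $s_{\kappa-1}<2\Lambda^{50}$ and $h_\kappa\le\Lambda^{24}$.

On the other hand, \eqref{mismatch} gives
$$
E\big[h_\kappa\mathbf 1_{\{\text{mismatch at step }\kappa\}}\big]\le\sum_{k\le N}E\Big[\mathbf 1_{\{\kappa\ge k\}}\,h_k\,\frac{\Lambda^{15}}{h_k}\Big]\le N\Lambda^{15}.
$$
Taking expectations in \eqref{R}, we obtain $ER\le\Lambda^C$, which proves the theorem.\qed

\end{document}
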